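\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Forbidden intersections via random traces]{Forbidden sparse intersections via subcubes in random traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p\le p'\le 1-p$, let $0\le\ell\le pn$ be an integer, and put $t\coloneqq\min\{\ell,pn-\ell\}$.
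We give a short proof that, if no member of $\Fcal\subseteq\{0,1\}^n$ meets a member of
$\Gcal\subseteq\{0,1\}^n$ in exactly $\ell$ points, then the biased measures of these families satisfy
\[ \mu_p(\Fcal)\,\mu_{p'}(\Gcal)\le 2\exp\Big(-\frac{t^2}{27\,pn}\Big). \]
Dodos and Karamanlis proved this for $p'\le\frac12$, with $58^2$ in place of $27$.
Our proof consists of one induction on $n$, which shows that the trace of a large family on a random set
contains a subcube of small codimension, followed by Markov's inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Since the theorem of Erd\H{o}s, Ko and Rado \cite{EKR61}, a recurring question in extremal set theory has been
how large a family of subsets of $[n]\coloneqq\{1,\dots,n\}$ can be when the sizes of its pairwise
intersections are restricted; see \cite{El22} for a survey. This paper concerns the case in which
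a single size is excluded.

\subsection{Forbidding one intersection: earlier results}\label{subsec1.1}

The problem goes back to Erd\H{o}s and S\'os. For uniform families, sharp answers in various ranges of the
parameters were found by Frankl--F\"uredi \cite{FF85}, Ellis--Keller--Lifshitz \cite{EKL24} and
Kupavskii--Zakharov \cite{KZ24}, among others. We consider the version for two families. Identify subsets of $[n]$
with points of $\{0,1\}^n$, and say that $\Fcal,\Gcal\subseteq\{0,1\}^n$ \emph{forbid} $\ell$ if
$|A\cap B|\neq\ell$ whenever $A\in\Fcal$ and $B\in\Gcal$. Size is measured by the $p$-biased measure
\[ \mu_p(\Fcal)\coloneqq\sum_{A\in\Fcal}p^{|A|}(1-p)^{n-|A|}. \]

Frankl and R\"odl \cite[Theorem 1.5]{FR87} proved that, for fixed $0<\varepsilon<p\le\frac12$ and
$\varepsilon n\le\ell\le pn-\varepsilon n$, the product $\mu_p(\Fcal)\,\mu_p(\Gcal)$ is exponentially small
in $n$ if $\Fcal,\Gcal$ forbid $\ell$. Their proof is a density increment algorithm. For $\Fcal=\Gcal$,
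Keevash and Long \cite{KLo17} gave another proof, which combines dependent random choice with the
Frankl--Wilson theorem \cite{FW81}.

Dodos and Karamanlis \cite[Theorem 1.1]{DK23} obtained an estimate that is uniform in all the parameters:
if $0<p\le p'\le\frac12$ and $\Fcal,\Gcal$ forbid an integer $0\le\ell\le pn$, then
\begin{equation}\label{e1.1}
\mu_p(\Fcal)\,\mu_{p'}(\Gcal)\le 2\exp\Big(-\frac{t^2}{58^2\,pn}\Big),
\qquad\text{where } t\coloneqq\min\{\ell,pn-\ell\}.
\end{equation}
To our knowledge, theirs is the only earlier proof of \eqref{e1.1}. It refines the Frankl--R\"odl algorithm
by means of a ``widening lemma'', bounds the output of the algorithm by biased isoperimetric inequalities,
and ends with a case analysis of the numbers of steps of each type.

\subsection{The main estimate}\label{subsec1.2}

We prove \eqref{e1.1} directly, in the following stronger form.

\begin{thm}\label{main}
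Suppose that $n\ge1$, that $0<p\le p'\le 1-p$, and that $\Fcal,\Gcal\subseteq\{0,1\}^n$ forbid an integer
$\ell$ with $0\le\ell\le pn$. If\, $t\coloneqq\min\{\ell,pn-\ell\}$, then
\begin{equation}\label{e1.main}
\mu_p(\Fcal)\,\mu_{p'}(\Gcal)\le 2\exp\Big(-\frac{t^2}{27\,pn}\Big).
\end{equation}
\end{thm}

The proof is given in Sections \ref{sec2}--\ref{sec4} and relies on no outside result.
We have not tried to optimize the constant.

\begin{rem}\label{r1.2}
The range $\frac12<p'\le1-p$ is treated separately in \cite[Proposition 7.2 and Corollary 7.3]{DK23}, at the price of
either a prefactor $t$ or the assumption $t\ge210\sqrt{pn\ln(pn)}$. Theorem \ref{main} needs neither.
\end{rem}

\begin{rem}\label{r1.3}
Dodos and Karamanlis ask in \cite[Remark 8.3]{DK23} whether the exponent $t^2/(pn)$ has the right order
when $\ell=o(pn)$ and $p'<1-p$. In Section \ref{sec5} we show that it does not if $p\le\frac14$ and
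$p'\le\frac12$, and we find the right order there. That section plays no part in the proof of
Theorem \ref{main}.
\end{rem}

\subsection{Outline of the proof of Theorem \ref{main}}\label{subsec1.3}

We set $\Fcal$ aside and study the trace $\{A\cap B:B\in\Gcal\}$ of $\Gcal$ on a $p$-random set $A$. If this trace
contains a subcube with only $d$ fixed coordinates, then it contains sets of every size from $d$ to $|A|-d$.
The ``subcube lemma'' (Lemma \ref{l3.3}) bounds an exponential moment of the least such $d$. It implies that
almost every $A$ meets some member of $\Gcal$ in exactly $\ell$ points, and $\Fcal$ must consist of
the exceptions.

The ingredients of the lemma have well-known sources. We pass to a section of $\Gcal$, or to the union or the
intersection of its two sections. These are the operations of Frankl and R\"odl \cite{FR87}, used also in
\cite{DK23}, and the union and the intersection appear already in the standard inductive proof of the Sauer--Shelah lemma
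\cite{Sa72,Sh72}. The form of the inequality, an exponential moment bounded by a multiple of $1/\mu_{p'}(\Gcal)$,
and the scheme of the induction are taken from Talagrand's proof of concentration for the Hamming distance
\cite[Section 2.1]{Ta95}. Related lemmas on the shattering of random sets are used in circuit complexity; see,
for instance, \cite{Ko26}. Shattering a large part of $A$ would not suffice here, since we also need the remaining
coordinates of $A$ to stay fixed.

What we add is the choice of the quantity to which Talagrand's scheme is applied. With this choice, the
algorithm, the widening lemma, the isoperimetric estimates and the final case analysis are all replaced by
the one-variable inequality \eqref{e3.5}.

\section{Background material}\label{sec2}

\subsection{General notation}\label{subsec2.1}

We write $\E_n$ for the expectation over a set $A\subseteq[n]$ with distribution $\mu_p$. We allow $n=0$, in which case
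the cube is the single point $\emptyset$, of measure $1$. When $n\ge 1$ is understood and $A\subseteq[n-1]$, we
put $A^+\coloneqq A\cup\{n\}$. Thus $\E_n f(A)=(1-p)\,\E_{n-1}f(A)+p\,\E_{n-1}f(A^+)$ for every
function $f$ on $\{0,1\}^n$.

\subsection{Sections and their measures}\label{subsec2.2}

For $n\ge1$, the \emph{sections} of $\Gcal\subseteq\{0,1\}^n$ are the subfamilies of $\{0,1\}^{n-1}$ given by
\[ \Gcal_0\coloneqq\{B\subseteq[n-1]:B\in\Gcal\}\qquad\text{and}\qquad
\Gcal_1\coloneqq\{B\subseteq[n-1]:B^+\in\Gcal\}. \]
Since $\mu_{p'}(\Gcal)=(1-p')\,\mu_{p'}(\Gcal_0)+p'\mu_{p'}(\Gcal_1)$, one of the sections has measure at least
$\mu_{p'}(\Gcal)$. The hypothesis on $p'$ enters only through the next fact.

\begin{fact}\label{f2.1}
If\, $0<p\le p'\le1-p$, then
\[ \mu_{p'}(\Gcal_0\cap\Gcal_1)\le\mu_{p'}(\Gcal)\le
(1-p)\,\mu_{p'}(\Gcal_0\cup\Gcal_1)+p\,\mu_{p'}(\Gcal_0\cap\Gcal_1). \]
\end{fact}

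\begin{proof}
The middle term is the $\mu_{p'}$-average of $(1-p')\mathbf{1}_{\Gcal_0}+p'\mathbf{1}_{\Gcal_1}$. This function
equals $1$ on $\Gcal_0\cap\Gcal_1$, vanishes outside $\Gcal_0\cup\Gcal_1$, and is at most
$\max\{p',1-p'\}\le1-p$ elsewhere.
\end{proof}

\subsection{The Chernoff bound}\label{subsec2.3}

For $n\ge1$ and $s\ge0$ we have the standard estimate
\begin{equation}\label{e2.1}
\mu_p\big(\{A\subseteq[n]:|A|\le pn-s\}\big)\le\exp\Big(-\frac{s^2}{2pn}\Big).
\end{equation}
Indeed, $\E_n e^{-\theta|A|}=(1-p+pe^{-\theta})^n\le\exp\big(pn(-\theta+\theta^2/2)\big)$ for $\theta\ge0$, and
\eqref{e2.1} is Markov's inequality with $\theta=s/(pn)$.

\section{The subcube lemma}\label{sec3}

\begin{defn}\label{d3.1}
Let $A\subseteq[n]$, and let $\Gcal\subseteq\{0,1\}^n$ be nonempty. The \emph{trace} of\, $\Gcal$ on $A$ is
$\Gcal|_A\coloneqq\{A\cap B:B\in\Gcal\}$. For $C\subseteq D\subseteq A$, the \emph{subcube}
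$[C,D]\coloneqq\{X:C\subseteq X\subseteq D\}$ has \emph{codimension} $|C|+|A\setminus D|$ in $A$. We denote by
$d(A,\Gcal)$ the least codimension in $A$ of a subcube contained in $\Gcal|_A$.
\end{defn}

Such subcubes exist, because we may take $C=D$. The subcube $[C,D]$ contains sets of all sizes from $|C|$ to
$|D|$, and so for every integer $\ell$,
\begin{equation}\label{e3.1}
d(A,\Gcal)\le\ell\le|A|-d(A,\Gcal)\quad\Longrightarrow\quad|A\cap B|=\ell\ \text{ for some }B\in\Gcal.
\end{equation}
The function $d$ obeys the following recursion.

\begin{fact}\label{f3.2}
Let $n\ge1$, let $A\subseteq[n-1]$, and let $\Gcal\subseteq\{0,1\}^n$ be nonempty. Then
\begin{enumerate}
\item[(i)] $d(A,\Gcal)=d(A,\Gcal_0\cup\Gcal_1)$;
\item[(ii)] $d(A^+,\Gcal)\le 1+d(A,\Gcal_j)$ for each $j\in\{0,1\}$ with $\Gcal_j\neq\emptyset$;
\item[(iii)] $d(A^+,\Gcal)\le d(A,\Gcal_0\cap\Gcal_1)$ if\, $\Gcal_0\cap\Gcal_1\neq\emptyset$.
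\end{enumerate}
\end{fact}

\begin{proof}
Part (i) holds because $\Gcal|_A=(\Gcal_0\cup\Gcal_1)|_A$. If $[C,D]\subseteq\Gcal_0|_A$, then
$[C,D]\subseteq\Gcal|_{A^+}$, and if $[C,D]\subseteq\Gcal_1|_A$, then $[C^+,D^+]\subseteq\Gcal|_{A^+}$.
In both cases the codimension grows by one, which gives~(ii). If $[C,D]\subseteq(\Gcal_0\cap\Gcal_1)|_A$, then
$\Gcal|_{A^+}$ contains both of these subcubes. Their union is $[C,D^+]$, whose codimension in $A^+$ equals
that of $[C,D]$ in $A$. This gives (iii).
\end{proof}

\begin{lem}[Subcube lemma]\label{l3.3}
Let $0<p\le p'\le1-p$ and $0\le\lambda\le\frac13$. For every $n\ge0$ and every nonempty
$\Gcal\subseteq\{0,1\}^n$,
\begin{equation}\label{e3.2}
\E_n\,e^{\lambda d(A,\Gcal)}\le\frac{(1+3p\lambda^2)^n}{\mu_{p'}(\Gcal)}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ both sides equal $1$. Let $n\ge1$, and put
\[ M\coloneqq\frac{(1+3p\lambda^2)^{n-1}}{\mu_{p'}(\Gcal)},\quad
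u\coloneqq\frac{\mu_{p'}(\Gcal_0\cup\Gcal_1)}{\mu_{p'}(\Gcal)},\quad
v\coloneqq\frac{\mu_{p'}(\Gcal_0\cap\Gcal_1)}{\mu_{p'}(\Gcal)},\quad
w\coloneqq\max\{v,e^{-\lambda}\}. \]
Fact \ref{f2.1} gives $v\le1\le(1-p)u+pv$, and therefore
\begin{equation}\label{e3.3}
1-\lambda\le w\le1\qquad\text{and}\qquad(1-p)u\ge1-pw.
\end{equation}
The inductive hypothesis and Fact \ref{f3.2} yield
\begin{equation}\label{e3.4}
\E_{n-1}\,e^{\lambda d(A,\Gcal)}\le\frac{M}{u}\qquad\text{and}\qquad
\E_{n-1}\,e^{\lambda d(A^+,\Gcal)}\le\frac{M}{w}.
\end{equation}
Here the first bound comes from part (i). The second comes from part (iii) if $w=v$ (note that $v>0$ in this case),
and otherwise from part (ii), applied to a section of measure at least $\mu_{p'}(\Gcal)$. Combining \eqref{e3.3} and
\eqref{e3.4}, we get
\begin{equation}\label{e3.5}
\frac1M\,\E_n\,e^{\lambda d(A,\Gcal)}\le\frac{1-p}{u}+\frac pw\le\frac{(1-p)^2}{1-pw}+\frac pw
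=1+\frac{p(1-w)^2}{w(1-pw)}\le1+3p\lambda^2,
\end{equation}
where the last step uses $0\le1-w\le\lambda$, $w\ge\frac23$ and $1-pw\ge1-p\ge\frac12$.
\end{proof}

\section{Proof of Theorem \ref*{main}}\label{sec4}

We may assume that $\Gcal$ is nonempty. Consider the families
\[ \Scal\coloneqq\Big\{A\subseteq[n]:|A|\le pn-\frac t3\Big\}\qquad\text{and}\qquad
\Rcal\coloneqq\Big\{A\subseteq[n]:d(A,\Gcal)\ge\frac{2t}3\Big\}. \]
A set $A$ that lies in neither of them satisfies $d(A,\Gcal)\le t\le\ell\le pn-t\le|A|-d(A,\Gcal)$, so by
\eqref{e3.1} it does not belong to $\Fcal$. Hence $\Fcal\subseteq\Scal\cup\Rcal$.

By \eqref{e2.1}, we have $\mu_p(\Scal)\le\exp\big(-\frac{t^2}{18pn}\big)$. Next take
$\lambda\coloneqq\frac{t}{9pn}\le\frac13$. Markov's inequality and Lemma \ref{l3.3} give
\[ \mu_p(\Rcal)\,\mu_{p'}(\Gcal)\le\exp\Big(-\frac{2\lambda t}{3}+3\lambda^2pn\Big)
=\exp\Big(-\frac{t^2}{27pn}\Big). \]
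Since $\mu_p(\Fcal)\,\mu_{p'}(\Gcal)\le\mu_p(\Scal)+\mu_p(\Rcal)\,\mu_{p'}(\Gcal)$, the estimate
\eqref{e1.main} follows. \qed

\begin{rem}\label{r4.1}
The families $\Scal$ and $\Rcal$ depend on $\ell$ only through $t$. So the same proof shows that, if
$0\le t\le\frac{pn}{2}$ and $\mu_p(\Fcal)\,\mu_{p'}(\Gcal)>2\exp\big(-\frac{t^2}{27pn}\big)$, then there is a
single $A\in\Fcal$ for which $\{|A\cap B|:B\in\Gcal\}$ contains every integer between $t$ and $pn-t$.
\end{rem}

\section{Optimality}\label{sec5}

Under a mild lower bound on $t$, the examples in \cite[Section 8]{DK23} show that the exponent $t^2/(pn)$ has the
right order when $\ell$ is at least a constant multiple of $pn$, and also when $p'=1-p$. For small $\ell$ and
$p'\le\frac12$ one can do better, by charging different prices for coordinates fixed to $1$ and to $0$.

\begin{prop}\label{p5.1}
Suppose that $n\ge1$, that $0<p\le p'\le\frac12$, and that $\Fcal,\Gcal\subseteq\{0,1\}^n$ forbid an integer
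$\ell$ with $0\le\ell\le\frac{pn}{3}$. Then
\[ \mu_p(\Fcal)\,\mu_{p'}(\Gcal)\le2e^{-L/2},\qquad\text{where }
L\coloneqq\min\Big\{(\ell+1)\ln\frac1{2p},\ \frac{pn}{54}\Big\}. \]
\end{prop}

\begin{proof}
Assume that $\Gcal\neq\emptyset$. For $0\le\lambda\le\frac13$, let $\varphi(A,\Gcal)$ be the minimum of
$(2p)^{-|C|}e^{\lambda|A\setminus D|}$ over all subcubes $[C,D]\subseteq\Gcal|_A$. We first show that \eqref{e3.2}
remains true with $\varphi(A,\Gcal)$ in place of $e^{\lambda d(A,\Gcal)}$. For $A\subseteq[n-1]$, the subcubes in the proof of
Fact \ref{f3.2} give $\varphi(A,\Gcal)=\varphi(A,\Gcal_0\cup\Gcal_1)$ and
\[ \varphi(A^+,\Gcal)\le\min\big\{e^{\lambda}\varphi(A,\Gcal_0),\ (2p)^{-1}\varphi(A,\Gcal_1),\
\varphi(A,\Gcal_0\cap\Gcal_1)\big\}, \]
where terms with an empty family are omitted. If $\mu_{p'}(\Gcal_0)\ge\mu_{p'}(\Gcal)$, the inductive step of
Lemma \ref{l3.3} applies unchanged. Otherwise $\mu_{p'}(\Gcal_1)>\mu_{p'}(\Gcal)>\mu_{p'}(\Gcal_0)$, and
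$p'\le\frac12$ gives $\mu_{p'}(\Gcal_0)+\mu_{p'}(\Gcal_1)\ge2\mu_{p'}(\Gcal)$, that is, $u+v\ge2$. The analogue of
\eqref{e3.4} now holds with $w\coloneqq\max\{v,2p\}\le1$, and the induction is completed by
\[ \frac{1-p}{u}+\frac pw\le\frac{1-p}{2-w}+\frac pw=1-\frac{(1-w)(w-2p)}{w(2-w)}\le1. \]

Take $\lambda\coloneqq\frac{3L}{pn}\le\frac1{18}$, and let $A\in\Fcal$ with $|A|\ge\frac{2pn}3$. A subcube
$[C,D]\subseteq\Gcal|_A$ contains no set of size $\ell$. So either $|C|\ge\ell+1$, or else $|D|<\ell$ and
$|A\setminus D|\ge\frac{pn}3$. Consequently $\varphi(A,\Gcal)\ge e^L$. By \eqref{e2.1} and Markov's inequality,
\[ \mu_p(\Fcal)\,\mu_{p'}(\Gcal)\le\exp\Big(-\frac{pn}{18}\Big)+\exp\Big(-L+\frac{27L^2}{pn}\Big)
\le2e^{-L/2}. \qedhere \]
\end{proof}

\begin{rem}\label{r5.2}
Suppose in addition that $p\le\frac14$ and $\ell\ge1$. The pair $\Fcal=\Gcal=\{A:[\ell+1]\subseteq A\}$ forbids
$\ell$, and the product of its measures is $(pp')^{\ell+1}\ge(2p)^{4(\ell+1)}$. The pair $\Fcal=\{\emptyset\}$,
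$\Gcal=\{0,1\}^n$ also forbids $\ell$, with product $(1-p)^n\ge e^{-2pn}$. Hence the largest possible product lies
between $e^{-108L}$ and $2e^{-L/2}$. If $\ell\to\infty$ and $\ell=o(pn)$, then $L\to\infty$ and
$t^2/(pn)=o(L)$, so the subgaussian bound is not optimal in this regime. Under the stronger hypothesis that all cross
intersections have size at least $\ell+1$, Wu and Feng \cite{WF26} have shown that the first pair is extremal
when $p,p'\le1/(\ell+2)$.
\end{rem}

\end{document}
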